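\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SSupp}{SS}
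\DeclareMathOperator{\length}{length}

\title[Realization of singular supports]{Realization of singular supports\\ on a regular scheme of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular scheme of dimension $n$, flat and of finite type over a complete discrete valuation ring of mixed characteristic with perfect residue field. We prove that every closed conical subset of dimension at most $n$ of the FW-cotangent bundle is contained in the singular support of an \'etale sheaf. This is the converse of the dimension bound of Ooe and Takeuchi. If $X$ is affine, we realize the subset exactly, up to components of dimension less than $n$, by the cohomology of a projective family of hypersurfaces.

It follows that every irreducible cone of dimension $n$ or $n-1$ is a component of a singular support. The proofs rest on a lower bound for the singular support of a direct image, obtained by testing a family against itself.
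\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. Let $X$ be a connected regular scheme of dimension $n$, flat and of finite type over $\calO_K$, with non-empty closed fiber $X_k$. Let $\Lambda$ be a finite field of characteristic $\ell\ne p$. Saito \cite{Sa22-2} introduced the FW-cotangent bundle $FT^*X$, a vector bundle of rank $n$ on the closed fiber. He also defined the singular support $\SSupp\calF\subset FT^*X$ of a constructible complex $\calF$ of $\Lambda$-modules.

For a sheaf of rank $1$ on an arithmetic surface, Ooe \cite{Oo25} constructed the F-characteristic cycle on this bundle. Its components are of a few explicit kinds: components of the $0$-section, conormal bundles, line bundles generated by characteristic forms, and fibers. The characteristic cycle of a general sheaf should be a linear combination of the components of its singular support, so one would like to know which cones can be such components. Ooe and Takeuchi \cite{OT26} recently proved that the singular support always exists, and that $\dim\SSupp\calF\le n$ if $k$ is algebraically closed.

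In Section~\ref{sec:5}, we prove two converses of this bound. The first says that every cone allowed by the bound appears.

\begin{thm}[Realization, \textit{cf.} Theorem~\ref{real}]\label{0.1}
Let $C\subset FT^*X$ be an irreducible closed conical subset of dimension at most $n$. Then there exist an open immersion $j\colon U\to X$ and a locally constant constructible sheaf $\calF$ on $U$ such that $C\subset\SSupp j_!\calF$.
\end{thm}

We prove this for excellent regular schemes. Thus it also applies to complete regular local rings and to imperfect residue fields with a finite $p$-basis.

The second converse says that the $n$-dimensional components can be prescribed all at once, and that they force no further component of that dimension.

\begin{thm}[Exact realization, \textit{cf.} Theorem~\ref{exact}]\label{0.2}
Assume that $X$ is affine. Let $C\subset FT^*X$ be any closed conical subset of dimension at most $n$. Then there exist a regular scheme $Y$ and a projective morphism $h\colon Y\to X$ such that
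\[
\SSupp Rh_*\Lambda=C\cup C'
\]
for a closed conical subset $C'$ of dimension at most $n-1$.
\end{thm}

Singular supports in mixed characteristic also have components of dimension $n-1$, such as those of the $0$-section. Theorem~\ref{0.2} shows that these are arbitrary as well, even for complexes that are unramified at the generic points of $X_k$. For an arithmetic surface and algebraically closed $k$, we obtain a complete list: an irreducible cone is a component of a singular support if and only if its dimension is $1$ or $2$ (Theorem~\ref{comp}).

On a complex manifold, the components of the singular support of a constructible sheaf are Lagrangian; see \cite{KS90}. Over a field of characteristic $p$, Beilinson \cite{Be16} proved that they have dimension $\dim X$. He asked which cones occur, and recorded Deligne's theorem that on a surface all of them do. Theorems~\ref{0.1} and~\ref{0.2} answer the mixed-characteristic form of this question in every dimension.

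The main difficulty is to bound a singular support from below. Saito \cite{Sa22-2} computed some examples. However, his estimate for proper direct images and the estimate by characteristic forms in \cite[Theorem~C]{OT26} are both upper bounds. We prove that the first of them is attained for a large class of morphisms.

Let $Y$ be a regular divisor in a smooth $X$-scheme of relative dimension $N$, and let $\Sigma\subset Y$ be the critical scheme of $h\colon Y\to X$. At each point of the closed fiber $\Sigma_k$, the kernel of $h^*FT^*X\to FT^*Y$ is a line. These lines define a Gauss map $\gamma\colon\Sigma_k\to\bfP(FT^*X)$.

\begin{thm}[\textit{cf.} Theorem~\ref{lower} and Corollary~\ref{equal}]\label{0.3}
Assume that $h$ is proper and surjective, that $\Sigma$ is purely of codimension $N$ in $Y$, and that $\gamma$ is quasi-finite on a dense open subset. Then $\SSupp Rh_*\Lambda$ is the union of the $0$-section and the lines $\gamma(y)$ for $y\in\Sigma_k$.
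\end{thm}

To prove Theorem~\ref{0.3}, we use $h$ itself as a test morphism. If the line $\gamma(y)$ were missing from the singular support, then $Y\times_XY$ would satisfy cohomological purity at a critical point on the diagonal. At such a point, it is a hypersurface with an equation of the form $\sum t_iG_i=0$. The two subschemes $t=0$ and $G=0$ have a non-zero intersection number in the ambient space, and this contradicts purity.

This last step is an \'etale version of the linking number argument of Buchweitz and van Straten \cite{BvS12}. Tests by hypersurfaces, for which the kernel is at most a line, are also the basis of the existence proof in \cite{OT26}.

It then remains to construct a hypersurface with a given Gauss map. We use it as a generating family, as H\"ormander \cite{Ho71} does for Lagrangian cones. As in Deligne's examples, the Lagrangian condition disappears because $p$-th powers have no differential. In Theorem~\ref{0.2}, a Bertini argument makes all the unwanted components of $\Sigma$ horizontal, so that they contribute only in dimension less than $n$. This step is special to mixed characteristic.

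Our results concern supports, and we do not construct a characteristic cycle. We also do not decide whether components of dimension less than $n-1$ can occur when $n\ge3$, or whether Theorem~\ref{0.2} holds for proper $X$.

The paper is organized as follows. In Section~\ref{sec:2}, we review singular supports and state the two realization theorems. In Section~\ref{sec:3}, we define the Gauss map of a family of hypersurfaces. In Section~\ref{sec:4}, we prove the lower bound. In Section~\ref{sec:5}, we construct the families and prove the realization theorems. In Section~\ref{sec:6}, we deduce the statements on irreducible components and compute two examples.

\section{Singular support}\label{sec:2}

In this section, we collect the facts on FW-differentials and singular supports that we use, and we state the realization theorems.

For a scheme $X$ over $\Z_{(p)}$, we write $X_0$ for the closed subscheme defined by $p=0$. Throughout, $X$ is an excellent regular noetherian scheme flat over $\Z_{(p)}$. We assume that $(X_0)_{\mathrm{red}}$ is of finite type over a field with a finite $p$-basis. We write $M(x)=M\otimes k(x)$ for the fiber of a module at a point, and $\rmF$ for the Frobenius.

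\subsection{FW-differentials}
We refer to \cite[Sections~1--3]{Sa22-1} and \cite[Section~2.1]{Sa22-2}. Let $P$ be a regular scheme of finite type over $X$. The sheaf $F\Omega^1_P$ is a locally free $\calO_{P_0}$-module of finite rank. It is generated by symbols $w(a)$ for $a\in\calO_P$, which satisfy
\begin{align*}
w(ab)&=b^pw(a)+a^pw(b),\\
w(a+b)&=w(a)+w(b)-\sum_{0<i<p}\frac1p\binom pi a^ib^{p-i}\cdot w(p).
\end{align*}
For a point $y\in P_0$, there is an exact sequence
\begin{equation}\label{point}
0\lra\rmF^*(\frakm_y/\frakm_y^2)\overset{w}\lra F\Omega^1_P(y)\lra\rmF^*\Omega^1_{k(y)}\lra0.
\end{equation}
In particular, the rank of $F\Omega^1_P$ at $y$ is $\dim\calO_{P,y}+\dim\Omega^1_{k(y)}$. If $P$ is smooth over $X$, there is an exact sequence of locally free $\calO_{P_0}$-modules
\begin{equation}\label{smooth}
0\lra F\Omega^1_X\otimes_{\calO_X}\calO_P\lra F\Omega^1_P\lra\rmF^*\Omega^1_{P_0/X_0}\lra0.
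\end{equation}
In both sequences, the surjection sends $w(a)$ to $\rmF^*da$.

\begin{lemma}\label{calc}
Let $y\in P_0$, and let $q$ be a power of $p$. Let $x_i,u_i,\xi_i$ be finitely many elements of $\calO_{P,y}$ such that $f_i=x_i-u_i^{pq}$ lies in $\frakm_y$. Then $w(f_i)=w(x_i)$ in $F\Omega^1_P(y)$. If $g\equiv\sum_i\xi_i^qf_i\bmod\frakm_y^2$, then
\[
w(g)=\sum_i\xi_i^{pq}w(x_i)\quad\text{in }F\Omega^1_P(y).
\]
\end{lemma}

\begin{proof}
Since $p$ kills $F\Omega^1_P$, we have $w(u_i^{pq})=0$. In the formula for $w(u_i^{pq}+f_i)$, the coefficient of $w(p)$ is divisible by $f_i$. This gives the first equality. The second follows because the first map in \eqref{point} is linear.
\end{proof}

\subsection{Singular support}\label{s2.2}
The FW-cotangent bundle $FT^*X$ is the vector bundle on $X_0$ whose sheaf of sections is $F\Omega^1_X$. Let $\bfP(FT^*X)$ be the bundle of lines in it. For a closed conical subset $C\subset FT^*X$, the lines contained in $C$ form a closed subset $\bfP(C)$ of $\bfP(FT^*X)$.

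Let $W$ be a regular scheme, and let $f\colon W\to X$ be a separated morphism of finite type. We say that $f$ is \textit{$C$-transversal} if, at every geometric point of $W_0$, the kernel of $f^*FT^*X\to FT^*W$ contains no non-zero element of $C$. For a constructible complex $\calF$ of $\Lambda$-modules on $X$, we say that $f$ is \textit{$\calF$-transversal} if the canonical morphism
\[
c_{\calF,f}\colon f^*\calF\otimes Rf^!\Lambda\lra Rf^!\calF
\]
is an isomorphism.

\begin{definition}[\textit{cf.} {\cite[Definitions~3.1.1 and~3.2.1]{Sa22-2}}]
We say that $\calF$ is micro-supported on $C$ if the following conditions hold:
\begin{enumerate}
\item The set $C$ contains the $0$-section over the intersection of $X_0$ with the closed support of $\calF$.
\item Every $C$-transversal morphism $f\colon W\to X$ is $\calF$-transversal on a neighborhood of $W_0$.
\end{enumerate}
The singular support $\SSupp\calF$ is the smallest such $C$.
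\end{definition}

The singular support exists, and its formation commutes with restriction to open subschemes; see \cite[Theorem~A and Corollary~2.8]{OT26}. By definition, it can only shrink on passing to a direct summand. In a distinguished triangle, the singular support of one term is contained in the union of those of the other two.

If $h\colon Y\to X$ is proper and $Y$ is regular, then \cite[Proposition~3.1.3]{Sa22-2} gives the upper bound
\begin{equation}\label{upper}
\SSupp Rh_*\Lambda\subset\text{the image in $FT^*X$ of }\operatorname{Ker}(h^*FT^*X\to FT^*Y).
\end{equation}

We now state the two realization theorems.

\begin{thm}\label{real}
Assume that $FT^*X$ has constant rank $n$. Let $C\subset FT^*X$ be an irreducible closed conical subset of codimension at least $n-1$. Then there exist an open immersion $j\colon U\to X$ and a finite \'etale morphism $\nu\colon V\to U$ such that $C\subset\SSupp j_!\nu_*\Lambda$.
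\end{thm}

In the setting of the introduction, $FT^*X$ is purely of dimension $2n-1$, so the condition on $C$ means $\dim C\le n$.

\begin{thm}\label{exact}
Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Let $X$ be a connected regular affine scheme of dimension $n$, flat and of finite type over $\calO_K$, with $X_k\neq\emptyset$. Let $C\subset FT^*X$ be a closed conical subset of dimension at most $n$. Then there exist a regular scheme $Y$ and a projective morphism $h\colon Y\to X$ with the following properties:
\begin{enumerate}
\item\label{exact-1} We have $\SSupp Rh_*\Lambda=C\cup C'$ for a closed conical subset $C'$ of dimension at most $n-1$.
\item\label{exact-2} If $\dim C\le n-1$, then $h$ is smooth over a neighborhood of the generic points of $X_k$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:5}.

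\section{Families of hypersurfaces}\label{sec:3}

In this section, we define the Gauss map of a family of hypersurfaces. We use it to describe the singularities of the fiber product of the family with itself.

\subsection{Gauss map}

\begin{definition}
Let $P$ be a smooth separated $X$-scheme of finite type and of relative dimension $N\ge1$. Let $Y\subset P$ be a regular effective Cartier divisor. We call $h\colon Y\to X$ a \textit{family of hypersurfaces}. Its \textit{critical scheme} $\Sigma\subset Y$ is the zero scheme of the section $dg$ of $\Omega^1_{P/X}|_Y$, where $g$ is a local equation of $Y$.
\end{definition}

The morphism $h$ is smooth outside $\Sigma$. Since $\Sigma$ is locally defined by $N$ equations, its irreducible components have codimension at most $N$ in $Y$.

Let $y\in Y_0$. By \eqref{point}, the element $w(g)\in F\Omega^1_P(y)$ is non-zero and spans the kernel of $F\Omega^1_P(y)\to F\Omega^1_Y(y)$. By \eqref{smooth}, it lies in $F\Omega^1_X\otimes k(y)$ if and only if $y\in\Sigma$. Hence we have
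\begin{equation}\label{kernel}
\operatorname{Ker}\left(F\Omega^1_X\otimes k(y)\to F\Omega^1_Y(y)\right)=
\begin{cases}
k(y)\cdot w(g)&\text{if }y\in\Sigma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
On $\Sigma_0$, the section $w(g)$ generates a line subbundle of the pullback of $F\Omega^1_X$, which does not depend on $g$. We call the corresponding morphism
\[
\gamma\colon\Sigma_0\lra\bfP(FT^*X)
\]
the \textit{Gauss map}.

\subsection{The fiber product}\label{s3.2}
We put $Q=Y\times_XP$ and $Z=Y\times_XY\subset Q$. The scheme $Q$ is smooth over $Y$, hence regular. The subscheme $Z$ is locally defined by $g'=\pr_2^*g$. We put
\[
Z^{\sing}=\{z\in Z\mid g'\in\frakm_{Q,z}^2\}.
\]
This is the set of points where $Z$ is not a regular divisor of $Q$. It is closed since $X$ is excellent, and we give it the reduced structure.

Let $\delta\colon Y\to Z\subset Q$ be the diagonal. Let $a_1,\dots,a_N$ be \'etale coordinates of $P$ over $X$ near a point $y\in Y$. Near $\delta(y)$, the functions $t_i=\pr_2^*a_i-\pr_1^*a_i$ generate the ideal of $\delta(Y)$ in $Q$. Since $g'$ vanishes on $\delta(Y)$, we may write
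\begin{equation}\label{factor}
g'=\sum_{i=1}^Nt_iG_i,\qquad\delta^*G_i=\frac{\partial g}{\partial a_i}\Big|_Y.
\end{equation}

\begin{lemma}\label{sing}\leavevmode
\begin{enumerate}
\item\label{sing-1} We have $\delta(\Sigma)\subset Z^{\sing}$ and $\pr_1(Z^{\sing})\subset\Sigma$.
\item\label{sing-2} Let $y\in\Sigma_0$. If $\gamma$ is quasi-finite at $y$, then $\pr_1\colon Z^{\sing}\to Y$ is quasi-finite at $\delta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{sing-1}~ The first inclusion follows from \eqref{factor}. If $\pr_1(z)\notin\Sigma$, then $\pr_2\colon Q\to P$ is smooth at $z$. Hence $Z=\pr_2^{-1}(Y)$ is a regular divisor at $z$.

\eqref{sing-2}~ Let $\bar y$ be a geometric point over $y$, and let $z=(\bar y,y')$ be a geometric point of $Z$. By \eqref{point}, it lies in $Z^{\sing}$ if and only if $w(g')$ vanishes in $F\Omega^1_Q(z)$. We apply \eqref{smooth} to $Q\to Y$. The vanishing then means that $y'$ lies in $\Sigma$ and that the line $\gamma(y')$ maps to zero in $F\Omega^1_Y(\bar y)$. By \eqref{kernel}, the second condition says that $\gamma(y')=\gamma(\bar y)$. Thus the fiber of $Z^{\sing}$ over $\bar y$ has the same underlying space as the fiber of $\gamma$ over $\gamma(\bar y)$.
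\end{proof}

\section{Lower bound}\label{sec:4}

In this section, we show that the lines given by the Gauss map lie in the singular support of the direct image.

\subsection{Failure of purity}
Let $A=\Z/\ell^r\Z$. We use the following results of Gabber; see \cite[Section~2.5 and Th\'eor\`eme~3.1.1]{Ri14}.
\begin{itemize}
\item Finite morphisms of regular schemes have Gysin morphisms. They are compatible with composition, and for a finite flat morphism they are given by the trace.
\item For a closed immersion $i$ of regular schemes of codimension $c$, the Gysin morphism $A\to Ri^!A(c)[2c]$ is an isomorphism (absolute purity).
\end{itemize}
For a non-zero function $f$ on an integral scheme $S$, we write $[f]\in\rmH^2_{V(f)}(S,A(1))$ for the class of its divisor.

The next lemma is well known. We include a proof that covers mixed characteristic.

\begin{lemma}\label{mult}
Let $R$ be an excellent regular local ring of dimension $D$ in which $\ell$ is invertible. Let $s$ be the closed point of $S=\Spec R$, and let $[s]$ be the generator of $\rmH^{2D}_s(S,A(D))\cong A$ given by absolute purity. For every system of parameters $f_1,\dots,f_D$, we have
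\[
[f_1]\cup\dots\cup[f_D]=\length\left(R/(f_1,\dots,f_D)\right)\cdot[s].
\]
\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. We may assume that $R$ is strictly henselian. The scheme $T=V(f_1,\dots,f_{D-1})$ is Cohen--Macaulay of dimension $1$. Let $\tau_j$ be its generic points, and put $m_j=\length\calO_{T,\tau_j}$. The normalization $T_j$ of the closure of $\tau_j$ is a trait, and $\nu_j\colon T_j\to S$ is finite. Let $s_j$ be the closed point of $T_j$ and $v_j$ its valuation.

By absolute purity, we have $\rmH^{2D-2}_s(S,A(D-1))=0$. Hence a class in $\rmH^{2D-2}_T(S,A(D-1))$ is determined by its localizations at the points $\tau_j$. The induction hypothesis gives
\[
[f_1]\cup\dots\cup[f_{D-1}]=\sum_jm_j\,\nu_{j*}1.
\]
By the projection formula and the two compatibilities of Gysin morphisms, we have
\[
\nu_{j*}1\cup[f_D]=v_j(f_D)\,\nu_{j*}[s_j]=v_j(f_D)\,[k(s_j):k(s)]\cdot[s].
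\]
Finally, $\sum_jm_jv_j(f_D)[k(s_j):k(s)]$ is the length of $\calO_T/(f_D)$; see \cite[Appendices~A.2 and~A.3]{Fu98}.
\end{proof}

\begin{prop}\label{impure}
Let $R$ be a strictly henselian excellent regular local ring of dimension $2N\ge2$ in which $\ell$ is invertible. Let $t_1,\dots,t_N,G_1,\dots,G_N$ be a system of parameters, and put $g=\sum_it_iG_i$. Let $i\colon Z=V(g)\to S=\Spec R$ be the closed immersion. Assume that $Z$ is a regular divisor outside the closed point $s$. Then $Ri^!\Lambda$ is not isomorphic to $\Lambda(-1)[-2]$.
\end{prop}

\begin{proof}
Suppose that it is. The class $[g]$ defines a morphism $\Lambda\to Ri^!\Lambda(1)[2]$. This is then a morphism of constant sheaves of rank $1$ on the connected scheme $Z$. By absolute purity, it is an isomorphism on the non-empty set $Z-\{s\}$, hence everywhere. Since $\Lambda$ is free over $\Z/\ell\Z$, the same holds with coefficients in $\Z/\ell\Z$. By d\'evissage, the morphism
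\begin{equation}\label{gysin}
[g]\colon A\lra Ri^!A(1)[2]
\end{equation}
is an isomorphism for $A=\Z/\ell^r\Z$ and every $r\ge 1$.

The closed subschemes $V(t)$ and $V(G)$ are contained in $Z$. We consider the classes
\begin{align*}
[t]&=[t_1]\cup\dots\cup[t_N]\in\rmH^{2N}_{V(t)}(S,A(N)),\\
[G]&=[G_1]\cup\dots\cup[G_N]\in\rmH^{2N}_{V(G)}(S,A(N)).
\end{align*}
The composition of \eqref{gysin} with the canonical morphism $Ri^!A(1)[2]\to A(1)[2]$ is an element of $\rmH^2(Z,A(1))$. This group vanishes because $Z$ is strictly local. Since \eqref{gysin} is an isomorphism, the morphism $Ri^!A\to A$ is zero. Therefore the restriction map
\[
\rmH^{2N}_{V(t)}(S,A(N))=\rmH^{2N}_{V(t)}(Z,Ri^!A(N))\lra\rmH^{2N}_{V(t)}(Z,A(N))
\]
is zero. In particular, $[t]$ restricts to zero in $\rmH^{2N}_s(V(G),A(N))$.

The cup product of $[t]$ with a class supported on $V(G)$ depends only on this restriction. Hence $[t]\cup[G]=0$ in $\rmH^{4N}_s(S,A(2N))$. By Lemma~\ref{mult}, the positive integer $\length R/(t,G)$ is divisible by $\ell^r$ for every $r$, which is impossible.
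\end{proof}

\subsection{Testing a family against itself}

\begin{thm}\label{lower}
Let $h\colon Y\to X$ be a family of hypersurfaces in a smooth $X$-scheme of relative dimension $N$. Let $y\in\Sigma_0$ be a point satisfying the following conditions:
\begin{enumerate}
\item\label{lower-1} The point $y$ lies on an irreducible component of $\Sigma$ of codimension $N$ in $Y$.
\item\label{lower-2} The Gauss map $\gamma$ is quasi-finite at $y$.
\end{enumerate}
Then $\gamma(y)$ lies in $\bfP(\SSupp Rh_!\Lambda)$.
\end{thm}

\begin{proof}
We put $\calF=Rh_!\Lambda$ and keep the notation of Section~\ref{s3.2}. Let $\eta$ be the generic point of a component as in \eqref{lower-1}. It may have residue characteristic $0$.

First, we describe $Z^{\sing}$ near $\delta(\eta)$. By Lemma~\ref{sing} and the openness of the quasi-finite locus, the point $\delta(\eta)$ is isolated in its fiber of $\pr_1\colon Z^{\sing}\to Y$. Every generization of $\delta(\eta)$ in $Z^{\sing}$ lies in this fiber, because $\pr_1(Z^{\sing})\subset\Sigma$. Hence $\delta(\eta)$ is a generic point of $Z^{\sing}$.

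Suppose that $\gamma(y)\notin\bfP(\SSupp\calF)$. The complement $W\subset Y$ of $\gamma^{-1}(\bfP(\SSupp\calF))$ is an open neighborhood of $y$. By \eqref{kernel}, the morphism $W\to X$ is $\SSupp\calF$-transversal. Hence $c_{\calF,h}$ is an isomorphism on a neighborhood of $y$, and in particular at a geometric point $\bar\eta$ over $\eta$.

Next, we transfer this isomorphism to $Z$. Take a compactification $\bar h\colon\overline Y\to X$ of $h$, with open immersion $j\colon Y\to\overline Y$. Then $\calF=R\bar h_*j_!\Lambda$. Let $p_1,p_2$ be the projections of $Y\times_X\overline Y$. The base change morphism $p_1^*Rh^!\Lambda\to Rp_2^!\Lambda$ and the morphism $c_{j_!\Lambda,p_2}$ define
\[
b\colon p_2^*j_!\Lambda\otimes p_1^*Rh^!\Lambda\lra Rp_2^!j_!\Lambda.
\]
By \cite[Lemma~1.1.3(2)]{Sa25}, proper base change and the projection formula identify $c_{\calF,h}$ with $Rp_{1*}b$. If $\calC$ denotes the cone of $b$, we obtain
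\begin{equation}\label{fiber}
R\Gamma\left(\bar\eta\times_X\overline Y,\calC\right)=0.
\end{equation}

On the open subscheme $Z$, the morphism $b$ is the base change morphism
\[
p_1^*Rh^!\Lambda=\Lambda(N-1)[2N-2]\lra Rp_2^!\Lambda.
\]
By absolute purity, it is an isomorphism wherever the fiber product is regular of the expected relative dimension, that is, on $Z-Z^{\sing}$; see \cite[Lemma~1.1.5]{Sa25}. Thus $\calC$ vanishes on a punctured neighborhood of the closed point $\delta(\bar\eta)$ in $\bar\eta\times_X\overline Y$. Its stalk at this point is therefore a direct summand of the complex \eqref{fiber}, and so it is zero. Since $\delta(\eta)$ is a generic point of $Z^{\sing}$, the morphism $b$ is an isomorphism on the whole strict localization of $Z$ at $\delta(\bar\eta)$.

Let $i\colon Z\to Q$ and $\iota\colon Y\to P$ be the immersions. On $Z$, we have $Rp_2^!R\iota^!\Lambda=Ri^!R\pr_2^!\Lambda$, where $\pr_2$ denotes $Q\to P$. Absolute purity gives $R\iota^!\Lambda=\Lambda(-1)[-2]$ and $R\pr_2^!\Lambda=\Lambda(N-1)[2N-2]$. Hence $Ri^!\Lambda$ is isomorphic to $\Lambda(-1)[-2]$ on the strict localization.

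Finally, let $R$ be the strict henselization of $\calO_{Q,\delta(\eta)}$. It has dimension $\dim\calO_{Y,\eta}+N=2N$. By \eqref{factor}, the equation of $Z$ is $\sum_it_iG_i$, and $R/(t,G)$ is the strict henselization of the artinian ring $\calO_{\Sigma,\eta}$. So the $t_i$ and the $G_i$ form a system of parameters. This contradicts Proposition~\ref{impure}.
\end{proof}

\begin{cor}\label{equal}
Assume that $h$ is proper and surjective, that $\Sigma$ is purely of codimension $N$ in $Y$, and that $\gamma$ is quasi-finite at the generic points of $\Sigma_0$. Then $\SSupp Rh_*\Lambda$ is the union of the $0$-section and the lines parametrized by $\gamma(\Sigma_0)$.
\end{cor}

\begin{proof}
By \eqref{upper} and \eqref{kernel}, the singular support is contained in this union. It contains the $0$-section because $h_*\Lambda$ has support $X$. By Theorem~\ref{lower}, the closed subset $\gamma^{-1}(\bfP(\SSupp Rh_*\Lambda))$ contains the generic points of $\Sigma_0$, so it equals $\Sigma_0$.
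\end{proof}

\section{Proof of the realization theorems}\label{sec:5}

In this section, we construct families with prescribed Gauss maps and deduce Theorems~\ref{real} and~\ref{exact}.

For Theorem~\ref{real}, an explicit equation near a single point is enough.

\begin{prop}\label{local}
Assume that $FT^*X$ has constant rank $n$. Let $c$ be a point of codimension $n-1$ of $\bfP(FT^*X)$. Then there exists a family of hypersurfaces $h\colon Y\to X$ such that $c\in\bfP(\SSupp Rh_!\Lambda)$.
\end{prop}

\begin{proof}
Let $x\in X_0$ be the image of $c$, and put $E=k(c)$. Near $x$, we identify $\bfP(FT^*X)$ with the divisor $p=0$ of $\bfP^{n-1}_X$. The local ring of $\bfP^{n-1}_X$ at $c$ has dimension $n$, and its module of FW-differentials has rank $2n-1$. Hence $\dim\Omega^1_E=n-1$ by \eqref{point}.

Choose $x_1,\dots,x_n\in\calO_{X,x}$ such that the $w(x_i)$ form a basis of $F\Omega^1_X(x)$. By \eqref{point}, their residue classes $\bar x_i$ generate $k(x)$ over $k(x)^p$, hence over $k(x)^{p^e}$ for every $e$. The line $c$ is spanned by $\sum_ic_iw(x_i)$ with $c_i\in E$. After renumbering, we may assume $c_n=1$. Then $E=k(x)(c_1,\dots,c_{n-1})$.

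We put $N=2n-1$ and $q=p^{pN+1}$. Let $P=\A^N_X$, with coordinates $u_1,\dots,u_n,\xi_1,\dots,\xi_{n-1}$, and put $\xi_n=1$. Let $\eta\in P$ be the point over $x$ given by
\[
u_i=\bar x_i^{1/pq},\qquad\xi_i=c_i^{1/pq}.
\]
Its residue field is $E^{1/pq}$. In particular, we have $k(x)\subset k(\eta)^p$, so $\Omega^1_{k(\eta)/k(x)}=\Omega^1_{k(\eta)}$ has dimension $n-1$. Since $F\Omega^1_P$ has rank $n+N$, we obtain $\dim\calO_{P,\eta}=N+1=2n$. By the exact sequence
\[
\frakm_\eta/\frakm_\eta^2\lra\Omega^1_{P/X}(\eta)\lra\Omega^1_{k(\eta)/k(x)}\lra0,
\]
we can choose $s_1,\dots,s_{n-1}\in\calO_{P,\eta}$ and $z_1,\dots,z_n\in\frakm_\eta$ whose differentials form a basis of $\Omega^1_{P/X,\eta}$.

We put $f_i=x_i-u_i^{pq}\in\frakm_\eta$ and
\[
g=\sum_{i=1}^n\xi_i^qf_i+\sum_{i=1}^{n-1}s_if_i^2+\sum_{j=1}^nz_j^{p+1}.
\]
By Lemma~\ref{calc}, we have
\begin{equation}\label{value}
w(f_i)=w(x_i),\qquad w(g)=\sum_ic_iw(x_i)
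\end{equation}
in $F\Omega^1_P(\eta)$. Together with \eqref{smooth}, this shows that the $2n$ elements $g,f_1,\dots,f_{n-1},z_1,\dots,z_n$ have linearly independent FW-differentials at $\eta$. By \eqref{point}, they form a regular system of parameters.

We replace $P$ by an open neighborhood of $\eta$ on which $g$ defines a regular divisor $Y$. The ring $\calO_{Y,\eta}$ has dimension $N$. Its maximal ideal $\frakm$ is generated by $f_1,\dots,f_{n-1},z_1,\dots,z_n$.

We compute the ideal $J\subset\calO_{Y,\eta}$ of $\Sigma$. The relative differentials of $\xi_i^q$ and of $f_i$ are divisible by $q$. Hence
\[
dg\equiv\sum_{i=1}^{n-1}f_i^2\,ds_i+(p+1)\sum_{j=1}^nz_j^p\,dz_j\mod q.
\]
The ideal $J'=(f_1^2,\dots,f_{n-1}^2,z_1^p,\dots,z_n^p)$ contains $\frakm^{pN}$, so $q\in\frakm J'$. By Nakayama's lemma, we have $J=J'$. Thus $\eta$ is the generic point of a component of $\Sigma$ of codimension $N$.

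By \eqref{value}, we have $\gamma(\eta)=c$. The point $\eta$ is a generic point of $\Sigma_0$, and $k(\eta)$ is finite over $E$. Hence $\gamma$ is quasi-finite at $\eta$, and Theorem~\ref{lower} applies.
\end{proof}

\begin{lemma}\label{generate}
Let $\mathcal D\subset D^b_c(X,\Lambda)$ be the smallest thick subcategory containing the sheaves $j_!\nu_*\Lambda$ for all open immersions $j\colon U\to X$ and all finite \'etale morphisms $\nu\colon V\to U$. Then $\mathcal D=D^b_c(X,\Lambda)$.
\end{lemma}

\begin{proof}
We show that a constructible sheaf $\calG$ lies in $\mathcal D$ by noetherian induction on its closed support. Let $z$ be a generic point of the support, with closure $T$. The stalk at $z$ is a representation of a finite Galois group over $k(z)$. Let $E$ be the fixed field of a Sylow $\ell$-subgroup. The stalk is a direct summand of the representation induced from its restriction to this subgroup. That restriction is a successive extension of trivial representations.

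By lifting the minimal polynomial of a generator of $E$, we obtain an open neighborhood $j\colon U\to X$ of $z$ and a finite \'etale morphism $\nu\colon V\to U$ with fiber $\Spec E$ at $z$. After we shrink $U$, the sheaf $\calG|_U$ is a direct summand of a successive extension of copies of $(\nu_*\Lambda)|_{T\cap U}$.

The extension by zero of $(\nu_*\Lambda)|_{T\cap U}$ is the quotient of $j_!\nu_*\Lambda$ by the analogous sheaf for $U-T$. Hence it lies in $\mathcal D$, and so does $j_!j^*\calG$. The quotient $\calG/j_!j^*\calG$ has smaller closed support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
If $C$ is contained in the $0$-section, we take the constant sheaf. Otherwise, the generic point of $\bfP(C)$ has codimension at least $n-1$. It is therefore a specialization of a point of codimension exactly $n-1$. By Proposition~\ref{local}, we have $C\subset\SSupp Rh_!\Lambda$ for some family $h$.

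By Lemma~\ref{generate}, the set $\SSupp Rh_!\Lambda$ is contained in a finite union of sets of the form $\SSupp j_!\nu_*\Lambda$. Since $C$ is irreducible, it is contained in one of them.
\end{proof}

For Theorem~\ref{exact}, we have to control the whole critical scheme of a projective family. We keep the first sum in the equation above and replace the other two by general terms. This is possible because the degrees in $\xi$ of the equations of the prescribed critical points do not grow with $q$.

\begin{proof}[Proof of Theorem~\ref{exact}]
We put $d=n-1$. Both fibers of $X$ over $\calO_K$ are purely of dimension $d$. We divide the proof into four steps.

\medskip\noindent
(a) \emph{The prescribed critical points.}~
Let $x_1,\dots,x_a$, with $a\ge1$, generate the $\calO_K$-algebra $\calO(X)$, and let $x_0=\pi$ be a uniformizer of $K$. Since $k$ is perfect, the elements $w(x_0),\dots,w(x_a)$ define a surjection $\calO_{X_k}^{a+1}\to F\Omega^1_X|_{X_k}$. It has a section because $X_k$ is affine. The section gives closed immersions
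\[
\bfP(FT^*X)|_{X_k}\subset X_k\times\bfP^a_k\subset\A^a_k\times\bfP^a_k.
\]
A point $(x,(c_0:\dots:c_a))$ in the image corresponds to the line spanned by the non-zero vector $\sum_ic_iw(x_i)$.

Choose polynomials $\varphi_1,\dots,\varphi_t$ over $k$ that define $\bfP(C)$ in $\A^a_k\times\bfP^a_k$. They are homogeneous in the second set of variables, of degrees at most some integer $e\ge0$. Fix a power $q$ of $p$ with $q\ge2e+3$.

Let $P=X\times\bfP^a\times\bfP^a$, with homogeneous coordinates $(u_0:\dots:u_a)$ and $(\xi_0:\dots:\xi_a)$, and put $N=2a$. We replace each coefficient of $\varphi_j$ by a lifting to $\calO_K$ of its $pq$-th root, and we homogenize the first set of variables using $u_0$. This gives a bihomogeneous polynomial $\psi_j(u,\xi)$ of degree at most $e$ in $\xi$. We also put
\[
f_0=\pi,\qquad f_i=x_iu_0^{pq}-u_i^{pq}\quad(1\le i\le a).
\]

Let $T\subset P_k$ be the common zero set of $\mathcal S=\{f_0,\dots,f_a,\psi_1,\dots,\psi_t\}$. The coordinate $u_0$ does not vanish on $T$. For $u_0=1$, we have $\psi_j(u,\xi)^{pq}\equiv\varphi_j(u^{pq},\xi^{pq})\bmod\pi$. Hence the map
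\begin{equation}\label{root}
T\lra\bfP(C),\qquad(x,u,\xi)\longmapsto\left(x,(\xi_0^{pq}:\dots:\xi_a^{pq})\right)
\end{equation}
is bijective on $\bar k$-points. In particular, we have $\dim T=\dim\bfP(C)\le d$.

\medskip\noindent
(b) \emph{The choice of the equation.}~
Choose an integer $M$ such that $M\ge2\deg_u(s)+3$ for all $s\in\mathcal S$. Let $v_1,\dots,v_r$ be all the products $s^2\mu x'$ of bidegree $(M,q)$, where $s\in\mathcal S$, $x'\in\{1,x_1,\dots,x_a\}$, and $\mu$ is a monomial in $u$ and $\xi$. Both degrees of $\mu$ are at least $3$. For $\lambda=(\lambda_1,\dots,\lambda_r)$, we put
\[
g_\lambda=u_0^M\xi_0^qf_0+\sum_{i=1}^au_0^{M-pq}\xi_i^qf_i+\sum_{m=1}^r\lambda_mv_m.
\]

Let $(\Omega,P^\circ)$ be either $(\bar k,(P_k-T)_{\bar k})$ or $(\overline K,P_{\overline K})$. At every point $y\in P^\circ(\Omega)$, some $s\in\mathcal S$ is non-zero. The products $\mu x'$ span the $1$-jets at $y$. Hence the $v_m$ span $\calO_{P^\circ,y}/\frakm_y^2$ after a trivialization of $\calO(M,q)$.

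Let $y'\ne y$ be a point of $P^\circ(\Omega)$ in the same fiber over $X$. Choose a form $l$ of bidegree $(1,1)$ that vanishes at $y'$ but not at $y$. The multiples of $s^2l^2$ of bidegree $(M,q)$ have zero $1$-jet at $y'$ and arbitrary $1$-jet along the fiber at $y$. By symmetry, the $v_m$ span the pairs of $1$-jets along the fiber at $y$ and $y'$.

We now count the independent affine linear conditions on $\lambda\in\Omega^r$.
\begin{itemize}
\item The condition $g_\lambda\in\frakm_y^2$ imposes at least $d+N+1$ conditions, and $y$ varies in dimension $d+N$.
\item The vanishing at $y$ of $g_\lambda$ and of its differential along the fiber imposes $N+1$ conditions. We call such a point $y$ critical.
\item The condition that $y$ and $y'$ are both critical imposes $2N+2$ conditions, and the pair varies in dimension at most $d+2N$.
\end{itemize}
Hence the following properties hold for $\lambda$ in a dense open subset of $\Omega^r$, where a set of negative dimension is empty:
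\begin{enumerate}[label={\rm(\roman*)}, ref={\rm\roman*}]
\item\label{b-1} There is no point $y\in P^\circ(\Omega)$ with $g_\lambda\in\frakm_y^2$.
\item\label{b-2} The critical points in $P^\circ$ form a set of dimension at most $d-1$.
\item\label{b-3} The pairs of distinct critical points of $P^\circ$ in the same fiber form a set of dimension at most $d-2$.
\end{enumerate}

Choose a point of this open subset for $\Omega=\bar k$. It is rational over the residue field $k'$ of a finite unramified extension $K'$ of $K$. Its liftings to $\calO_{K'}^r$ are Zariski dense in $\overline K{}^r$. We choose a lifting $\lambda$ for which the three properties also hold for $\Omega=\overline K$.

We replace $P$ and $T$ by their base changes to $\calO_{K'}$. The scheme $P$ is still smooth and projective over $X$ of relative dimension $N$. Let $Y\subset P$ be defined by $g_\lambda$. The morphism $h\colon Y\to X$ is projective. It is surjective since $g_\lambda$ has a zero on each fiber.

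\medskip\noindent
(c) \emph{The regularity of $Y$ and the Gauss map on $T$.}~
Let $y\in T$. We normalize $u_0$ and one of the $\xi_i$ to be $1$ near $y$. Each $v_m$ lies in $\frakm_y^2$. By Lemma~\ref{calc}, applied with $f_0=x_0-0^{pq}$, we have
\[
w(g_\lambda)=\sum_{i=0}^a\xi_i^{pq}w(x_i)\quad\text{in }F\Omega^1_P(y).
\]
By step~(a), this is a non-zero element of $F\Omega^1_X\otimes k(y)$. Hence $Y$ is a regular divisor at $y$.

By \eqref{b-1}, the same is true at the other closed points of $Y_k$ and at the closed points of $Y_K$. Every point of $Y$ specializes to a closed point of one of these two fibers, so $h$ is a family of hypersurfaces. The formula above also shows that $T\subset\Sigma_0$ and that $\gamma|_T$ is given by \eqref{root}. Thus $\gamma|_T$ is quasi-finite with image $\bfP(C)$.

\medskip\noindent
(d) \emph{The computation of the singular support.}~
By \eqref{b-2}, we have
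\[
\dim\Sigma_0\le d,\qquad\dim(\Sigma_0-T)\le d-1,\qquad\dim\Sigma_K\le d-1.
\]
The local rings of $Y$ at the closed points of $Y_k$ have dimension $d+N$, and $Y_K$ is purely of dimension $d+N-1$. Hence every component of $\Sigma$ has codimension at least $N$, and therefore exactly $N$.

Let $\Gamma$ be an irreducible component of $\Sigma_0$. We check that $\gamma$ is quasi-finite at its generic point. If $\Gamma\subset T$, this follows from step~(c). Suppose that $\Gamma\not\subset T$. Since $\Sigma_0$ is locally defined by $N+1$ equations in $Y$, we have $\dim\Gamma\ge d-1$. If $\Gamma\to X_{k'}$ had a generic fiber of positive dimension over its image, the pairs in \eqref{b-3} would form a set of dimension at least $\dim\Gamma+1\ge d$. Hence $\Gamma\to X$ is quasi-finite at the generic point, and so is $\gamma$.

We can now apply Corollary~\ref{equal}. It gives $\SSupp Rh_*\Lambda=C\cup C'$, where $C'$ is the union of the $0$-section and the lines parametrized by the closure of $\gamma(\Sigma_0-T)$. We have $\dim C'\le d$, which proves \eqref{exact-1}.

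If $\dim C\le n-1$, then $\dim T\le d-1$ and so $\dim\Sigma_0\le d-1$. The closed subset $h(\Sigma)$ then contains no generic point of $X_k$, which proves \eqref{exact-2}.
\end{proof}

\section{Components of singular supports}\label{sec:6}

In this section, we combine the realization theorems with the dimension bound of Ooe and Takeuchi. We then work out two families by hand.

\subsection{The cones that occur}
Let $K$ be as in Theorem~\ref{exact}. Let $X$ be a connected regular scheme of dimension $n$, flat and of finite type over $\calO_K$, with $X_k\ne\emptyset$.

\begin{thm}\label{comp}
Let $C\subset FT^*X$ be a closed conical subset.
\begin{enumerate}
\item\label{comp-1} If $C$ is irreducible of dimension $n$ or $n-1$, then it is an irreducible component of the singular support of a constructible complex.
\item\label{comp-2} Assume that $k$ is algebraically closed. Then $C$ is contained in the singular support of a constructible complex if and only if $\dim C\le n$.
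\item\label{comp-3} Assume that $k$ is algebraically closed, that $n=2$, and that $C$ is irreducible. Then $C$ is an irreducible component of a singular support if and only if its dimension is $1$ or $2$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{comp-1}~ Take an affine open subscheme $j\colon U\to X$ such that $C|_U$ is non-empty. Theorem~\ref{exact} gives a complex $\calF$ on $U$ with $\SSupp\calF=C|_U\cup C'$ and $\dim C'\le n-1\le\dim C|_U$. Hence $C|_U$ is a component of $\SSupp\calF$, and $C$ is a component of $\SSupp j_!\calF$.

\eqref{comp-2}~ The condition is necessary by \cite[Theorem~B]{OT26}. Conversely, we apply Theorem~\ref{real} to each component of $C$ and take the direct sum.

\eqref{comp-3}~ By \eqref{comp-1} and \eqref{comp-2}, it remains to exclude a component of $\SSupp\calF$ of dimension $0$. Such a component is a closed point $x$ of the $0$-section. No other component meets the fiber at $x$, since it would then contain $x$. So $\SSupp\calF=\{x\}$ over a neighborhood of $x$.

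A complex micro-supported on the $0$-section is locally constant near the closed fiber; see \cite[Section~1.2]{Sa22-2}. Hence, near $x$, the singular support is either empty or the whole $0$-section. This is a contradiction.
\end{proof}

\subsection{Examples}
The first example realizes line subbundles on an arithmetic surface. Let $X=\Spec\calO_K[x]$, and let $a\in k[x]$ be any polynomial. Put $q=p^3$, and choose $b\in\calO_K[u]$ with $b(u)^{pq}\equiv a(u^{pq})\bmod\pi$. On $\A^1_X$, we consider
\[
g=\pi+b(u)^qf+uf^2,\qquad f=x-u^{pq}.
\]
Let $\eta$ be the generic point of $\pi=f=0$. Near $\eta$, the equation $g=0$ defines a family of hypersurfaces $h\colon Y\to X$. The ring $\calO_{Y,\eta}$ is a discrete valuation ring with uniformizer $f$.

We have $\partial g/\partial u\equiv f^2\bmod q$ and $q\in(f^3)$, so $\Sigma$ has length $2$ at $\eta$. By Lemma~\ref{calc} and Theorem~\ref{lower}, the singular support of $Rh_!\Lambda$ contains the line bundle generated by
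\[
w(\pi)+a(x)\,w(x).
\]

The second example has a component of dimension $n-1$ that is not a conormal bundle. Let $X=\Spec\calO_K[x_1,x_2]$, so that $n=3$. Let $h\colon Y\to X$ be the finite covering of degree $p$ defined in $\A^1_X$ by
\[
g=(x_2-u^p)+ux_1.
\]
The scheme $Y=\Spec\calO_K[x_1,u]$ is smooth over $\calO_K$. The critical scheme is the horizontal divisor $x_1=pu^{p-1}$, so $h$ is \'etale over the generic point of $X_k$.

On $\Sigma_0$, we have $x_1=0$ and $x_2=u^p$. The computation in Lemma~\ref{calc} gives $w(g)=w(x_2)+u^pw(x_1)$ there. By Corollary~\ref{equal}, the singular support of $h_*\Lambda$ is the union of the $0$-section and the line bundle over $\{x_1=0\}\subset X_k$ generated by
\[
w(x_2)+x_2\,w(x_1).
\]
At every point, this line differs from the conormal line generated by $w(x_1)$.

\end{document}
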